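\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{theorem}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Counting turns: a short proof that the spider walk is not cosy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Schramm and Tsirelson showed that the spider walk is not cosy, and hence
not noise stable under any cube structure. We derive their theorem from one
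explicit supermartingale and a counting argument.
\end{abstract}

\section*{Introduction}

The spider walk moves on three rays joined by a triangular roundabout
(Fig.~1). At each step it has two equally likely moves, so its trajectories
can be coded by strings of bits, in many ways. Schramm and Tsirelson
\cite{ST} proved that no step-by-step coding makes the endpoint noise stable
in the sense of \cite{BKS}. Their main theorem, non-cosiness, says more. If
the steps of two copies of the walk have conditional correlation at most
$\rho<1$ in absolute value, then the endpoints are of order $\sqrt n$ apart,
with a constant that does not depend on $\rho$.

\begin{figure}[b]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\coordinate (a0) at (-1,0);
\coordinate (a1) at (240:1);
\coordinate (a2) at (0,0);
\foreach \j/\t in {0/0,1/120,2/240}{
  \draw[->] (a\j) -- ++(\t:3.6);
  \path (a\j) ++(\t:4.3) node {\small ray $\j$};
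  \foreach \x in {1,2,3}{\fill (a\j) ++(\t:\x) circle (2.2pt);}
}
\node[left] at (a0) {$a_0$};
\node[below right] at (a1) {$a_1$};
\node[above] at (a2) {$a_2$};
\end{tikzpicture}
\caption[]{Ray $j$ begins at $a_j$. A walker that steps back to $a_j$ finds
itself at height $1$ on ray $j+1$.}
\end{center}
\end{figure}

The proof in \cite{ST} shows, by a hypercontractive inequality for trees and
local estimates for the walk, that the two copies are seldom on the
roundabout together. It then examines the drift of the distance between
them, case by case. None of these steps is needed here. We look at the last
time when either copy changes its ray. If only one copy does so, a count
suffices. If both do, a three-term inequality of Bernoulli type suffices.
The only outside fact used is the asymptotics of $\E|S_n|$ for the simple
random walk $S_n$.

\section{Cosiness and the spider walk}

Let $\tau',\tau''$ be random points of $\{-1,+1\}^n$, and let $\F_m$ be
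generated by the first $m$ coordinates of both. For $\rho\in[0,1)$, call the
pair a \emph{$\rho$-coupling} if, for $m=1,\dots,n$,
\begin{equation}\label{coupling}
\E(\tau'_m\mid\F_{m-1})=\E(\tau''_m\mid\F_{m-1})=0\,,\qquad
\bigl|\E(\tau'_m\tau''_m\mid\F_{m-1})\bigr|\le\rho\,.
\end{equation}
(This is the condition $\rho_{\max}\le\rho$ of \cite{ST}.) Each of
$\tau',\tau''$ is then uniformly distributed. Throughout,
\[
\de=\frac{1-\rho}2\in\Bigl(0,\frac12\Bigr]\,.
\]

\begin{Def}
Functions $f_n:\{-1,+1\}^n\to\C$ with $\E|f_n|^2=1$ form a \emph{cosy}
sequence if for every $\eps>0$ there are $\rho<1$ and $\rho$-couplings, one
for each large $n$, such that
\[
\limsup_{n\to\infty}\,\tfrac12\,\E|f_n(\tau')-f_n(\tau'')|^2<\eps\,.
\]
\end{Def}

This is \cite[Def.~2.5]{ST}, since the quantity under the $\limsup$ is the
real part of $\E|f_n|^2-\E\,\overline{f_n(\tau')}f_n(\tau'')$. A change of
coding, that is, an automorphism of the binary tree, multiplies $\tau_m$ by
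a sign that depends on $\tau_1,\dots,\tau_{m-1}$. It preserves
\eqref{coupling}, so we may code the walk as we please. In particular,
ordinary $\rho$-correlated noise is a $\rho$-coupling in every coding, so a
sequence that is not cosy is noise stable in none.

Now we put coordinates on Fig.~1. Let $\om=e^{2\pi i/3}$, and let $a_0=-1$,
$a_1=\om^2$, $a_2=0$, with indices taken modulo $3$. These are the vertices
of a triangle of side $1$, and $a_j=a_{j+1}+\om^{j+1}$. The position of the
walker at time $m$ is
\[
Z_m=a_{J_m}+X_m\,\om^{J_m}\,,
\]
where $J_m\in\mathbb Z/3\mathbb Z$ is its \emph{ray} and
$X_m\in\{1,2,\dots\}$ is its \emph{height}. We start from $(J_0,X_0)=(0,1)$.
The sign $\tau_m=+1$ means an outward step and $\tau_m=-1$ an inward one:
\[
(J_m,X_m)=
\begin{cases}
(J_{m-1},\,X_{m-1}+\tau_m)&\text{if }X_{m-1}+\tau_m\ge1\,,\\
(J_{m-1}+1,\,1)&\text{otherwise.}
\end{cases}
\]
In the second case we say that the walker \emph{turns} at time $m$. In both
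cases $Z_m-Z_{m-1}=\tau_m\om^{J_{m-1}}$. Thus $Z$ is a martingale with unit
steps, $Z_0=0$, and $\E|Z_n|^2=n$.

Let $S_m=\tau_1+\dots+\tau_m$, and let $L$ be the number of turns at times
$1,\dots,n$. Then $X_n=1+S_n+L$. Also, $X_m-\frac12$ and $|S_m+\frac12|$ are
Markov chains with the same initial state and the same transitions. Hence
\begin{equation}\label{ell}
\ell_n:=\E X_n=1+\E L\,,\qquad \ell_n\sim\E|S_n|\sim\sqrt{2n/\pi}\,.
\end{equation}

\section{A supermartingale in the quadrant}

Fix a $\rho$-coupling and a time $k\in\{0,\dots,n\}$. Start a pair
$(x_m,y_m)_{m=k}^n$ from an $\F_k$-measurable pair of positive integers. Let
it move by the steps $(\tau'_m,\tau''_m)$ until one of its coordinates
vanishes, and freeze it from then on. Put
\[
w=\min(x_n,y_n)\,.
\]

\begin{lemma}\label{quadrant}
(a) $\E(w\mid\F_k)\le\min(x_k,y_k)$.

(b) $\E(w^{1+\de}\mid\F_k)\le1$ on the event $\{x_k=y_k=1\}$.
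\end{lemma}

\textsc{Proof.}
Part (a) holds because $(x_m)$ and $(y_m)$ are martingales. For (b), let
\[
\phi(x,y)=\frac{xy}{(x+y)^{1-\de}}\,,\qquad \phi(0,0)=0\,.
\]
If $0<x\le y$, then $\phi(x,y)\ge xy\,(2y)^{\de-1}\ge\phi(1,1)\,x^{1+\de}$.
By symmetry, $\phi(x_n,y_n)\ge\phi(1,1)\,w^{1+\de}$. So it is enough to show
that $\phi(x_m,y_m)$ is a supermartingale.

Condition on the past, and suppose that the pair is at $(x,y)$ with
$x,y\ge1$. Write $s=x+y$ and $d=x-y$. By \eqref{coupling}, the next step is
$\pm(1,-1)$ with some probability $q\ge\de$, and is $\pm(1,1)$ otherwise. In
either case the sign is fair.

A step $\pm(1,-1)$ keeps $s$ and lowers the mean of $xy$ by $1$. It
therefore lowers the mean of $\phi$ by $s^{\de-1}$.

A step $\pm(1,1)$ keeps $d$ and multiplies $s$ by $1\pm t$, where
$t=2/s\le1$. We have
\[
4\phi=s^{1+\de}-d^2s^{\de-1}\,.
\]
The mean of $d^2s^{\de-1}$ does not decrease, by convexity in $s$. (If
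$s=2$, then $d=0$ and this term is absent.) Bernoulli's inequality gives
$(1\pm t)^{1+\de}\le(1\pm t)(1\pm\de t)$, and the right side has mean
$1+\de t^2$. So the mean of $s^{1+\de}$ grows by at most $4\de s^{\de-1}$,
and that of $\phi$ by at most $\de s^{\de-1}$.

Altogether, the drift of $\phi$ is at most
$\bigl((1-q)\de-q\bigr)s^{\de-1}\le0$. \qed

\section{The main result}

A $\rho$-coupling drives two spider walks. Primes and double primes mark the
objects that belong to them.

\begin{theorem}\label{main}
The sequence $(Z_n/\sqrt n)_{n=1}^\infty$ is not cosy. In fact, for every
$n$, every $\rho\in[0,1)$ and every $\rho$-coupling,
\begin{equation}\label{bound}
\E|Z'_n-Z''_n|\ge\tfrac15\,\ell_n-\ell_n^{1/(1+\de)}-1\,.
\end{equation}
\end{theorem}

Call a time $m\ge1$ a \emph{meeting} if $J'_{m-1}\ne J''_{m-1}$ and
$J'_m=J''_m$. Call it a \emph{parting} if $J'_{m-1}=J''_{m-1}$ and
$J'_m\ne J''_m$. At a meeting or a parting, exactly one walker turns. Let
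$M$ be the number of meetings at times $1,\dots,n$.

\begin{lemma}\label{count}
$\E M\le\frac45\,\E L$.
\end{lemma}

\textsc{Proof.}
Let $P$ be the number of partings at times $1,\dots,n-1$. The walkers start
on the same ray, so each meeting is preceded by a parting of its own. Thus
$P\ge M$.

The walker that turns at a parting $m\le n-1$ is left at height $1$. Given
$\F_m$, it turns again at time $m+1$ with probability $\frac12$. So the
number $R$ of these repeated turns has mean $\frac12\E P$. At a repeated
turn, $J'-J''$ passes from $\pm1$ to $\pm2$, or stays at $\pm1$ if the other
walker turns too. As there are three rays, this time is neither a meeting
nor a parting.

Hence $M$, $P$ and $R$ count disjoint sets of times, and at each of these
times some walker turns. It follows that $L'+L''\ge M+P+R$, and
\[
2\,\E L\ge\E M+\tfrac32\,\E P\ge\tfrac52\,\E M\,.
\]
\qed

\medskip

\textsc{Proof of the theorem.}
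Define the overlap of the two endpoints by
\[
W=\begin{cases}\min(X'_n,X''_n)&\text{if }J'_n=J''_n\,,\\
0&\text{otherwise.}\end{cases}
\]
Call a time \emph{double} if both walkers turn at it, and declare time $0$
to be double as well. Let $\kappa$ be the last time in $\{1,\dots,n\}$ at
which some walker turns, with $\kappa=0$ if there is none. If $W>0$, then
$J'_\kappa=J''_\kappa$, so $\kappa$ is either a meeting or double.

For each $k$, let $w_k$ be the variable $w$ of Sect.~2 for the pair started
from $(X'_k,X''_k)$ at time $k$. This pair follows the two heights until the
next turn. Therefore $W\le w_k$ on the event $\{\kappa=k\}$.

At a meeting, one of the heights is $1$. The event that $k$ is a meeting
belongs to $\F_k$, so Lemmas \ref{quadrant}(a) and \ref{count} give
\[
\E(W;\ \kappa\text{ is a meeting})
\le\sum_{k=1}^n\E(w_k;\ k\text{ is a meeting})
\le\E M\le\tfrac45\,\ell_n\,.
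\]
At a double time, both heights are $1$, and there are at most $1+L'$ double
times. In the same way, Lemma \ref{quadrant}(b) and \eqref{ell} give
\[
\E(W^{1+\de};\ \kappa\text{ is double})
\le\sum_{k=0}^n\E(w_k^{1+\de};\ k\text{ is double})
\le1+\E L=\ell_n\,.
\]
Applying Jensen's inequality to the second bound and adding the first, we
get
\begin{equation}\label{overlap}
\E W\le\tfrac45\,\ell_n+\ell_n^{1/(1+\de)}\,.
\end{equation}

Next, $|Z'_n-Z''_n|\ge X'_n-W-1$. Indeed, on a common ray the distance is
$|X'_n-X''_n|\ge X'_n-W$. On different rays it is at least
$|X'_n\om^{J'_n}-X''_n\om^{J''_n}|-1\ge X'_n-1$, because the two directions
make an obtuse angle. Taking expectations and using \eqref{overlap}, we
obtain \eqref{bound}.

Finally, fix $\rho<1$. By \eqref{ell}, the right side of \eqref{bound} is
asymptotic to $\frac15\sqrt{2n/\pi}$. So every sequence of $\rho$-couplings
satisfies
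\[
\liminf_{n\to\infty}\frac{\E|Z'_n-Z''_n|^2}{2n}
\ge\liminf_{n\to\infty}\frac{\bigl(\E|Z'_n-Z''_n|\bigr)^2}{2n}
\ge\frac1{25\pi}\,.
\]
The constant does not depend on $\rho$, so the definition of cosiness fails
for $\eps=1/(25\pi)$. \qed

\section{Connections to earlier proofs}

The first assertion of Theorem \ref{main} is \cite[Th.~4.1]{ST}. It is the
discrete form of Tsirelson's theorem \cite{Ts} on Walsh's Brownian motion;
see \cite{Em} for a survey. The plan of comparing two coupled copies through
their distance along the rays is Tsirelson's. Up to a bounded error, that
distance is $X'_n+X''_n-2W$. Splitting at the last visit to the centre is
also a familiar device in the continuous theory \cite{BEKSY,HA}.

The arguments of \cite{Ts,BEKSY,ST} rest on the fact that simultaneous
visits to the centre are negligible. It is obtained from hypercontractivity
in \cite{BEKSY,ST}, and without it in \cite{Ts} and by \'Emery and Yor
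\cite{EY}. The proof above bounds the number of double times only by the
trivial $1+L'$. Instead it uses the fact that a double time rarely starts a
long common excursion. De Meyer \cite{DM} gave another simplification of the
continuous argument. I have not been able to consult his note, and make no
comparison with it.

Controlling the exit from a cone by a homogeneous superharmonic function is
a classical method; see Burkholder \cite{Bu} and, for random walks,
McConnell \cite{Mc}. The closest relative of Lemma \ref{quadrant}(b) is
Neveu's supermartingale \cite{Ne}, which \cite[Sect.~3]{ST} adapts to trees.
In our notation it would be $(x_my_m)^{1/(1+\rho)}$. It gives the better
exponent $2/(1+\rho)$, but it requires the two-point hypercontractive
inequality. Any exponent above $1$ serves our purpose, and $\phi$ was chosen
so that its drift can be read off directly.

No attempt was made to optimize the constant $\frac45$ in \eqref{overlap}.
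For Walsh's Brownian motion, the corresponding bound holds with $\frac23$;
see \cite[Sect.~2.2]{HA}.

\end{document}
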